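\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\hull}{hull}

\title{Tverberg's theorem in max-min and max-$T$ convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nitica and Sergeev conjectured that Tverberg's theorem remains true when convex combinations are formed with the maximum and a triangular norm $T$, for instance the minimum. They obtained it when the number of parts is a prime power. We prove the conjecture for every number of parts and every continuous $T$, and we show that continuity cannot be dropped. We also prove the max-$T$ versions of the B\'ar\'any--Larman conjecture and of Sierksma's conjecture. The bound in the latter is attained for every continuous $T$.
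\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem comes in two classical forms, an affine one and a topological one. They do not allow the same numbers of parts. We recall both.

\begin{theorem}[Tverberg's theorem \cite{Tverberg}]
Let $d\geq 1$ and $r\geq 2$. Any $(d+1)(r-1)+1$ points of $\R^d$ can be partitioned into $r$ parts whose convex hulls intersect.
\end{theorem}

\begin{theorem}[Topological Tverberg theorem \cite{BSS,Ozaydin,Volovikov}]\label{thm:top}
Let $d\geq 1$, let $r$ be a prime power, and let $f$ be a continuous map from the simplex of dimension $(d+1)(r-1)$ to $\R^d$. Then the simplex has $r$ pairwise disjoint faces whose images under $f$ intersect.
\end{theorem}

When $r$ is not a prime power, Theorem \ref{thm:top} is false for large $d$ \cite{MabillardWagner,Frick,BFZ}. So, for a nonlinear notion of convexity, one has to ask on which side Tverberg's theorem falls. Gaubert and Meunier \cite{GaubertMeunier} showed that it holds for every $r$ in max-plus convexity. Nitica and Sergeev \cite{NiticaSergeev} considered max-min convexity and, more generally, the convexities defined by triangular norms.

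A {\em triangular norm}, or {\em t-norm}, is a commutative and associative operation $T$ on $[0,1]$ which is nondecreasing in each variable and has $1$ as its neutral element \cite{KMP}. The minimum and the product are the basic examples. The {\em max-$T$ convex hull} of points $\bx_1,\ldots,\bx_n$ of $[0,1]^d$ is the set of all points
$$\max_{i=1,\ldots,n}T(\lambda_i,\bx_i),\qquad\text{where }\lambda_1,\ldots,\lambda_n\in[0,1]\text{ and }\max_{i=1,\ldots,n}\lambda_i=1.$$
Here $T$ and the maximum act on each coordinate separately. The following is Conjecture 2 of \cite{NiticaSergeev}.

\medskip

\paragraph{\bf Conjecture} (Nitica and Sergeev) Any set of $(d+1)(r-1)+1$ points of $[0,1]^d$ has $r$ disjoint subsets whose max-$T$ convex hulls intersect.

\medskip

For a continuous $T$, Nitica and Sergeev deduced the prime power case from Theorem \ref{thm:top}. For the product, taking logarithms turns the statement into the max-plus theorem of \cite{GaubertMeunier}. To our knowledge, the conjecture has remained open for the minimum for every $r$ that is not a prime power. We prove it in Section \ref{sec:tverberg}, for all $r$ and all continuous t-norms. We also show there that it fails for every discontinuous t-norm, so this settles the question for each $T$.

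The proof works in a wider setting, where each point is replaced by an arbitrary monotone path and no algebraic law is assumed. Its main step, in Section \ref{sec:separation}, finds the common point before any partition is chosen. No fixed point theorem is used.

Two well-known conjectures accompany Tverberg's theorem, and the same step gives their max-$T$ versions. The first one is the subject of Section \ref{sec:colored}.

\medskip

\paragraph{\bf Conjecture} (B\'ar\'any and Larman \cite{BaranyLarman}) Consider $d+1$ color classes in $\R^d$, each consisting of $r$ points. Their union can be partitioned into $r$ parts, each with one point of each color, whose convex hulls intersect.

\medskip

The topological version of this conjecture was proved by Blagojevi\'c, Matschke and Ziegler \cite{BMZ} when $r+1$ is prime, and by Sober\'on \cite{Soberon} when $r$ is prime. These results cover the max-$T$ version for the same values of $r$. We obtain it for all $r$.

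\medskip

\paragraph{\bf Conjecture} (Sierksma) Any $(d+1)(r-1)+1$ points of $\R^d$ have at least $((r-1)!)^d$ unordered partitions into $r$ parts whose convex hulls intersect.

\medskip

The max-plus version was proved in \cite{GaubertMeunier}. For continuous maps, Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VucicZivaljevic} and Hell \cite{Hell} gave weaker bounds when $r$ is a prime power. In Section \ref{sec:sierksma}, we show that $((r-1)!)^d$ is the exact minimum for every continuous t-norm. We claim nothing about these two conjectures for ordinary convexity.

\bigskip

\paragraph{\bf Notation:} Throughout, $d\geq 1$ and $r\geq 2$. We write $[n]=\{1,\ldots,n\}$ and $W=\{0,1,\ldots,d\}$, the latter being the set of homogeneous coordinates. Vectors are printed in bold. In a bipartite graph, $N(J)$ is the set of neighbors of a set $J$ of vertices lying in one class.

A {\em monotone path} is a continuous map $\bg:[0,1]\to\R_{\geq 0}^d$ with nondecreasing coordinates and with $\bg(0)=\boldsymbol{0}$. Given monotone paths $\bg_1,\ldots,\bg_n$, we write $\gamma_{ij}$ for the $j$th coordinate of $\bg_i$, and we put $\gamma_{i0}(\lambda)=\lambda$. For a nonempty $I\subseteq[n]$, we set
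$$\hull(I)=\Big\{\max_{i\in I}\bg_i(\lambda_i):\ \lambda_i\in[0,1],\ \max_{i\in I}\lambda_i=1\Big\}.$$
A {\em Tverberg partition} is an unordered partition of $[n]$ into $r$ nonempty parts whose hulls have a common point.

Every t-norm satisfies $T(\lambda,x)\leq\min(\lambda,x)$, and in particular $T(0,x)=T(x,0)=0$. Thus, if $T$ is continuous and $\bx_i\in[0,1]^d$, then $\bg_i(\lambda)=T(\lambda,\bx_i)$ is a monotone path. For these paths, $\hull(I)$ is the max-$T$ convex hull of $\{\bx_i:i\in I\}$.

\section{The internal separation theorem}
\label{sec:separation}

Given $d+1$ points, one can look for a point of their hull at which each homogeneous coordinate is supplied by a different one of them. In the max-plus case, such a point comes from the duality of the assignment problem \cite[Lemma 1]{GaubertMeunier}. In the max-min case, it is given by the internal separation theorem of \cite{NiticaSergeev}. We need a version in which any number of paths are shared evenly among the coordinates.

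\begin{theorem}[Internal separation theorem for monotone paths]\label{thm:sep}
Let $\bg_1,\ldots,\bg_n$ be monotone paths in $\R^d_{\geq 0}$, with $n\geq 1$. There are a point $\by$ and a bipartite graph $G$ with classes $[n]$ and $W$ such that:
\begin{enumerate}
\item[(i)] $\by\in\hull(I)$ for every $I\subseteq[n]$ with $N(I)=W$;
\item[(ii)] $|N(J)|\geq \dfrac{n}{d+1}\,|J|$ for every $J\subseteq W$.
\end{enumerate}
\end{theorem}

The statement is close to results on rent division with nonlinear utilities \cite{ADG,Su}, the paths being the tenants and the coordinates the rooms. In particular, the use of equal fractional loads to obtain a Hall condition with a surplus is familiar from division with a secretive participant \cite{FHM}.

We first treat a smoothed problem. As in the proof of the max-plus Tverberg theorem in \cite{GaubertMeunier}, an extremum is replaced by a sum of powers of a large parameter $u$.

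Fix $u\geq d+1$. For $t\in\R$, let $\bar t$ be the point of $[0,1]$ closest to $t$. For $i\in[n]$ and $j\in[d]$, put
$$g_{ij}(t)=\gamma_{ij}(\bar t)+\frac{t}{u}.$$
This is an increasing homeomorphism of $\R$ which fixes $0$. For $\by\in\R^d$, define
$$c_{i0}=1,\qquad c_{ij}=g_{ij}^{-1}(y_j)\quad(j\in[d]),\qquad
w_{ij}=\frac{u^{-c_{ij}}}{\sum_{k\in W}u^{-c_{ik}}}\quad(j\in W).$$
The numbers $w_{ij}$ are positive, they depend continuously on $\by$, and $\sum_{j\in W}w_{ij}=1$ for each $i$. The {\em load} of $j\in W$ is $L_j(\by)=\sum_{i=1}^n w_{ij}$. The loads add up to $n$.

\begin{lemma}\label{lem:loads}
There is a point $\by\in\R^d_{\geq 0}$ such that $L_j(\by)=n/(d+1)$ for all $j\in W$.
\end{lemma}

\begin{proof}
Let
$$Y=\Big\{\by\in\R^d:\ L_j(\by)\leq\frac{n}{d+1}\ \text{ for all }j\in[d]\Big\}.$$
This set is closed. It is nonempty, since for $j\in[d]$ we have $w_{ij}\leq u^{1-c_{ij}}$, which tends to $0$ as $y_j\to+\infty$.

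We show that $Y\subseteq\R^d_{\geq 0}$. If $\by\in Y$, then $L_0(\by)\geq n/(d+1)$, so some $i$ has $w_{i0}\geq 1/(d+1)$. For this $i$ and every $j\in[d]$,
$$u^{1-c_{ij}}=\frac{w_{ij}}{w_{i0}}\leq d+1\leq u.$$
Therefore $c_{ij}\geq 0$, and $y_j=g_{ij}(c_{ij})\geq 0$.

It follows that $y_1+\cdots+y_d$ attains its minimum on $Y$, at a point $\by$. Suppose that $L_j(\by)<n/(d+1)$ for some $j\in[d]$, and decrease $y_j$ slightly. By continuity, $L_j$ stays below $n/(d+1)$. For $k\neq j$, the numerator of each $w_{ik}$ is unchanged and its denominator increases, so $L_k$ decreases. The new point is still in $Y$, which contradicts minimality. Hence $L_j(\by)=n/(d+1)$ for all $j\in[d]$. The same then holds for $j=0$, because the loads add up to $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
For each integer $u\geq d+1$, let $\by^{(u)}$ be given by Lemma \ref{lem:loads}, and let $c^{(u)}_{ij}$ and $w^{(u)}_{ij}$ be the corresponding numbers. Put
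$$\lambda_i^{(u)}=\min_{j\in W}c_{ij}^{(u)}.$$
All the $c_{ij}^{(u)}$ are nonnegative, because $\by^{(u)}$ is, and $c_{i0}^{(u)}=1$. So $\lambda_i^{(u)}\in[0,1]$. From $0\leq\lambda_i^{(u)}\leq c_{ij}^{(u)}$ we get
\begin{equation}\label{eq:below}
\gamma_{ij}\big(\lambda_i^{(u)}\big)\leq y_j^{(u)}\qquad(i\in[n],\ j\in[d]).
\end{equation}
The denominator of $w_{ij}^{(u)}$ is at least $u^{-\lambda_i^{(u)}}$, which gives
\begin{equation}\label{eq:gap}
0\leq c_{ij}^{(u)}-\lambda_i^{(u)}\leq\frac{\log\big(1/w_{ij}^{(u)}\big)}{\log u}\qquad(i\in[n],\ j\in W).
\end{equation}

Let $u$ tend to infinity along a sequence for which all the $\lambda_i^{(u)}$ and $w_{ij}^{(u)}$ converge, with limits $\lambda_i$ and $w_{ij}$. The matrix $(w_{ij})$ is nonnegative, its rows add up to $1$, and its columns add up to $n/(d+1)$. Let $G$ be the bipartite graph in which $i\in[n]$ is joined to $j\in W$ when $w_{ij}>0$.

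Let $ij$ be an edge of $G$. By \eqref{eq:gap}, $c_{ij}^{(u)}$ tends to $\lambda_i$. If $j=0$, this says that $\lambda_i=1$. If $j\in[d]$, then
$$y_j^{(u)}=\gamma_{ij}\Big(\overline{c_{ij}^{(u)}}\Big)+\frac{c_{ij}^{(u)}}{u}\ \longrightarrow\ \gamma_{ij}(\lambda_i).$$
Every $j$ lies on an edge, so $\by^{(u)}$ converges to a point $\by$. Put $y_0=1$. Passing to the limit in \eqref{eq:below}, we obtain
$$\gamma_{ij}(\lambda_i)\leq y_j\quad\text{for all }i\in[n]\text{ and }j\in W,\qquad\text{with equality if $ij$ is an edge of $G$.}$$

If $N(I)=W$, then $\max_{i\in I}\gamma_{ij}(\lambda_i)=y_j$ for every $j\in W$. In other words, $\max_{i\in I}\lambda_i=1$ and $\max_{i\in I}\bg_i(\lambda_i)=\by$. This proves (i). For (ii), we have
$$\frac{n}{d+1}\,|J|=\sum_{j\in J}\ \sum_{i\in N(J)}w_{ij}\leq\sum_{i\in N(J)}\ \sum_{j\in W}w_{ij}=|N(J)|.\qedhere$$
\end{proof}

\section{Tverberg's theorem}
\label{sec:tverberg}

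We can now settle the conjecture of Nitica and Sergeev.

\begin{theorem}[Max-$T$ Tverberg theorem]\label{thm:maxT}
Let $T$ be a continuous t-norm. Any $(d+1)(r-1)+1$ points of $[0,1]^d$ can be partitioned into $r$ parts whose max-$T$ convex hulls intersect.
\end{theorem}

Here is an example with $T=\min$, $d=2$ and $r=3$. The second row gives the points and the third one their coefficients.
$$\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
\bx_i&(0.6,0.1)&(0.2,0.4)&(0.1,0.2)&(0.8,0.2)&(0.9,0.3)&(0.3,0.8)&(0.7,0.9)\\
\lambda_i&1&1&1&0.6&0.6&0.4&0.4
\end{array}$$
Take $\by=(0.6,0.4)$. The homogeneous coordinates $0$, $1$ and $2$ of $\by$ are supplied by the indices in $\{1,2,3\}$, $\{1,4,5\}$ and $\{2,6,7\}$ respectively. Each of the parts $\{1,6\}$, $\{2,4\}$ and $\{3,5,7\}$ meets these three sets, so its max-min convex hull contains $\by$.

Theorem \ref{thm:maxT} is the case $\bg_i(\lambda)=T(\lambda,\bx_i)$ of the next statement. We count the partitions at the same time, for later use.

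\begin{theorem}[Tverberg theorem for monotone paths]\label{thm:paths}
Let $n=(d+1)(r-1)+1$, and let $\bg_1,\ldots,\bg_n$ be monotone paths in $\R^d_{\geq 0}$. There are a point $\by$ and at least $((r-1)!)^d$ unordered partitions of $[n]$ into $r$ nonempty parts such that $\by$ belongs to the hull of every part.
\end{theorem}

To pass from the graph of Theorem \ref{thm:sep} to partitions, we use the following lemma. It is a special case of \cite[Corollary 1]{GaubertMeunier}; for $r=2$, the existence of one partition goes back to Lov\'asz \cite{Lovasz}. We include the argument, which follows that of \cite{GaubertMeunier}.

\begin{lemma}[Gaubert and Meunier]\label{lem:partition}
Let $n=(d+1)(r-1)+1$. Let $G$ be a bipartite graph with classes $[n]$ and $W$ in which
$$|N(J)|\geq(r-1)|J|+1\qquad\text{for every nonempty }J\subseteq W.$$
Then there are at least $((r-1)!)^d$ unordered partitions of $[n]$ into $r$ parts $I_1,\ldots,I_r$ with $N(I_1)=\cdots=N(I_r)=W$.
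\end{lemma}

\begin{proof}
After the vertex $n$ is deleted, each $J\subseteq W$ still has at least $(r-1)|J|$ neighbors. Apply Hall's theorem to $r-1$ copies of each $j\in W$. This gives pairwise disjoint sets $P_j\subseteq N(\{j\})\setminus\{n\}$ of size $r-1$. They partition $[n-1]$.

We order $W$ as $j_0,\ldots,j_d$ in such a way that each $j_k$ has a neighbor
$$p_k\in\{n\}\cup P_{j_0}\cup\cdots\cup P_{j_{k-1}}.$$
Suppose that $j_0,\ldots,j_{k-1}$ have been chosen, and let $J$ be the set of the remaining elements of $W$. The set $\bigcup_{j\in J}P_j$ has only $(r-1)|J|$ elements. So some element of $J$ has a neighbor outside this set, and we take it as $j_k$.

We now label the elements of $[n]$ with $1,\ldots,r$. Give the label $1$ to $n$. Then, for $k=0,\ldots,d$ in turn, label $P_{j_k}$ bijectively with the $r-1$ labels that differ from the label of $p_k$. In the end, every $j\in W$ has neighbors with all $r$ labels. The procedure yields $((r-1)!)^{d+1}$ distinct labelings. Since the label of $n$ is fixed, each unordered partition comes from at most $(r-1)!$ of them.
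\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Let $\by$ and $G$ be given by Theorem \ref{thm:sep}. Since $n/(d+1)>r-1$, property (ii) gives $|N(J)|>(r-1)|J|$ for every nonempty $J\subseteq W$. Both sides are integers, so Lemma \ref{lem:partition} applies. By property (i), the point $\by$ lies in the hull of every part of every partition that the lemma provides.
\end{proof}

The continuity of $T$ is necessary, already for $d=1$ and $r=2$.

\begin{proposition}\label{prop:cont}
Let $T$ be a t-norm. Suppose that every set of three points of $[0,1]$ has two disjoint subsets whose max-$T$ convex hulls intersect. Then $T$ is continuous.
\end{proposition}

\begin{proof}
Let $0<s<b\leq 1$, and consider the set $\{0,s,b\}$. The max-$T$ convex hull of a finite subset of $[0,1]$ lies between its smallest and its largest element. So the two subsets can only be $\{s\}$ and $\{0,b\}$, and $s=T(\lambda,b)$ for some $\lambda$. The nondecreasing function $\lambda\mapsto T(\lambda,b)$ therefore maps $[0,1]$ onto $[0,b]$, and hence is continuous. This also holds for $b=0$. By commutativity, $T$ is continuous in each variable separately.

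Now fix $(a,b)$ and $\varepsilon>0$. Choose $a'>a$, or $a'=1$ if $a=1$, with $T(a',b)<T(a,b)+\varepsilon$. Then choose $b'>b$, or $b'=1$ if $b=1$, with $T(a',b')<T(a,b)+2\varepsilon$. By monotonicity, $T<T(a,b)+2\varepsilon$ in a neighborhood of $(a,b)$. The lower bound is obtained in the same way.
\end{proof}

\subsection*{Remark:} There is a second route to Theorem \ref{thm:maxT}, through two known results. A t-norm is {\em strict} if it has the form $\varphi^{-1}(\varphi(a)\varphi(b))$, where $\varphi$ is an increasing homeomorphism of $[0,1]$. The map $\log\varphi$ then turns max-$T$ convex hulls into max-plus convex hulls, so the theorem for strict t-norms follows from \cite{GaubertMeunier}. Moreover, every continuous t-norm $T$ is a uniform limit of strict t-norms $T_k$ \cite{NKW}. Along a subsequence, the same partition works for all $T_k$ and its coefficients converge, so this partition works for $T$. This argument relies on one change of variable that is common to all the points. It does not apply to Theorem \ref{thm:paths}, where the functions $\gamma_{ij}$ are unrelated to each other.

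\section{The colored Tverberg theorem}
\label{sec:colored}

The max-$T$ version of the B\'ar\'any--Larman conjecture holds for every $r$. The number of colors may even be arbitrary.

\begin{theorem}[Max-$T$ colored Tverberg theorem]\label{thm:colored}
Let $T$ be a continuous t-norm. Suppose that $r(d+1)$ points of $[0,1]^d$ are colored, each color being used at most $r$ times. Then they can be partitioned into $r$ parts, each consisting of $d+1$ points of different colors, whose max-$T$ convex hulls intersect. The same is true for any $r(d+1)$ monotone paths in $\R^d_{\geq 0}$ and their hulls.
\end{theorem}

The conjecture corresponds to the case of $d+1$ colors. Besides Theorem \ref{thm:sep}, the proof needs K\H{o}nig's edge-coloring theorem: the edges of a bipartite multigraph of maximum degree at most $r$ can be partitioned into $r$ matchings.

\begin{proof}
It is enough to treat monotone paths. Apply Theorem \ref{thm:sep} with $n=r(d+1)$. We get a point $\by$ and a graph $G$ in which $|N(J)|\geq r|J|$ for all $J\subseteq W$. By Hall's theorem, $[n]$ can be partitioned into sets $P_j\subseteq N(\{j\})$ of size $r$, one for each $j\in W$.

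Form a bipartite multigraph $H$ with $W$ on one side and the colors on the other. Its edge set is $[n]$: the edge $i$ joins the color of $i$ to the element $j$ for which $i\in P_j$. Each $j\in W$ has degree $r$ in $H$, and each color has degree at most $r$. So $[n]$ can be partitioned into $r$ matchings $I_1,\ldots,I_r$ of $H$.

The $r$ edges at a vertex $j\in W$ lie in different matchings. Hence each $I_l$ contains exactly one element of each $P_j$. It follows that $|I_l|=d+1$ and that $N(I_l)=W$ in $G$, whence $\by\in\hull(I_l)$. The elements of $I_l$ have different colors because $I_l$ is a matching.
\end{proof}

\section{Sierksma's conjecture}
\label{sec:sierksma}

It remains to determine the least number of Tverberg partitions. The answer does not depend on the t-norm.

\begin{theorem}\label{thm:sierksma}
Let $T$ be a continuous t-norm, and put $n=(d+1)(r-1)+1$. Every set of $n$ points of $[0,1]^d$ has at least $((r-1)!)^d$ max-$T$ Tverberg partitions. Some set of $n$ points has exactly this many, and some set of $n-1$ points has none.
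\end{theorem}

For $d=2$ and $r=3$, the bound is $4$. In the example of Section \ref{sec:tverberg}, four partitions are obtained from the one given there by exchanging the indices $4$ and $5$, or $6$ and $7$, or both pairs, or neither.

The extremal configuration is modeled on the usual one for ordinary convexity, which has a cluster at each vertex of a simplex and one more point. Let $\be_0=\boldsymbol{0}$, let $\be_1,\ldots,\be_d$ be the unit vectors, and let $\bp=(\frac12,\ldots,\frac12)$.

\begin{lemma}\label{lem:example}
Consider the family of $n$ labeled points formed by $\bp$ and by $r-1$ copies of each of $\be_0,\ldots,\be_d$. In every max-$T$ Tverberg partition of this family, one part is $\{\bp\}$, and each of the other parts contains exactly one copy of each $\be_j$.
\end{lemma}

\begin{proof}
Let $\by$ be a common point of the hulls, and let $A$ be the part containing $\bp$. For each part, fix coefficients that represent $\by$. Recall that $T(\lambda,1)=\lambda$ and $T(\lambda,0)=0$.

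We first show that $y_j\leq\frac12$ for every $j\in[d]$. Suppose that $y_j>0$. Then each of the $r-1$ parts other than $A$ contains a copy of $\be_j$. So $A$ contains none, and $y_j=T(\lambda,\frac12)\leq\frac12$, where $\lambda$ is the coefficient of $\bp$.

Consequently, no copy of $\be_j$ with $j\in[d]$ has coefficient $1$. But every part contains a point with coefficient $1$. So each part other than $A$ contains a copy of $\be_0$, and $A$ contains none. The point of $A$ with coefficient $1$ is therefore $\bp$, which gives $y_j\geq\frac12$ for every $j\in[d]$. Thus each of the $r-1$ parts other than $A$ contains a copy of every $\be_j$, and this uses up all the copies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sierksma}]
The lower bound is given by Theorem \ref{thm:paths}.

The partitions of the form described in Lemma \ref{lem:example} number
$$\frac{((r-1)!)^{d+1}}{(r-1)!}=((r-1)!)^d.$$
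For a fixed partition of $[n]$, the families $(\bx_1,\ldots,\bx_n)$ for which it is a Tverberg partition form a closed subset of $([0,1]^d)^n$. Indeed, $T$ is continuous and the coefficients range over a compact set. Hence every family close enough to that of Lemma \ref{lem:example} has only Tverberg partitions of that form. Choose such a family with $n$ distinct points. By the lower bound, it has exactly $((r-1)!)^d$ Tverberg partitions.

Finally, delete from this family the point that corresponds to $\bp$. If the remaining $n-1$ points had a Tverberg partition, we could add the deleted point to one of its parts, with coefficient $0$. This would give a Tverberg partition in which that point is not alone in its part, a contradiction.
\end{proof}

\end{document}
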